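\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\oM{\overline M}
\newcommand\wZ{\widetilde Z}
\newcommand\ubur{^{\rm Bur}}
\newcommand\uslc{^{\rm slc}}
\newcommand\tor{^{\rm tor}}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Cr{Cr}
\DeclareMathOperator\Proj{Proj}

\title[KSBA compactifications for secondary Burniat surfaces]%
{A direct construction of the KSBA compactifications\\
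for secondary and tertiary Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Alexeev--Hu description of the KSBA
compactifications of the moduli spaces of Burniat surfaces with
$K^2=5$, $4$ and $3$, and we correct several points in its statement.
The proof does not use the compactification in degree~$6$, a
classification of the degenerate surfaces, or a computer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A Burniat surface is a $\bZ_2^2$-cover of a del Pezzo surface,
determined by twelve branch curves \cite{Bur66,Pet77}. For the primary
ones, with $K^2=6$, the base is the Cremona surface
$\Sigma=\Bl_3\bP^2$. If the curves acquire one, two or three triple
points and these are blown up, one gets the secondary ($K^2=5,4$) and
tertiary ($K^2=3$) surfaces. They form four families $M\ubur_d$ of
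dimension $K^2-2$, indexed by $d=5$, $4a$ (non-nodal), $4b$ (nodal)
and $3$. Their position in the moduli space of surfaces of general
type was studied by Bauer and Catanese \cite{BC10,BC13}.

Let $\oM\ubur_d$ be the normalized closure of $M\ubur_d$ in the moduli
space $\oM\uslc$ of stable surfaces. Hu \cite{Hu13} found the
degenerations using matroid tilings and the Minimal Model Program, and
Alexeev and Hu \cite{AH23} described the varieties $\oM\ubur_d$. Their
proof starts from the four-dimensional compactification built by
Alexeev and Pardini \cite{AP26} in degree~$6$. It intersects the fan of
that space with sublattices, with the help of a computer, runs through
the list of degenerate surfaces, and modifies the restricted families
by blowups, contractions and a flip. Here we obtain the description
directly from the general theory of stable families.

The results are the following. The \emph{boundary} is the locus of
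surfaces whose singularities are not canonical. The \emph{underlying
stack} is the normalization of the reduced closure of the Burniat locus
in the stack of stable surfaces. The varieties $Z_d$ below have
distinguished toric divisors, of types C and D
(Section~\ref{sec:fan}), and $\sqrt{Z_d}$ is the stack obtained by
extracting a square root of each of them. The band of a gerbe is only
required to be locally constant.

\begin{theorem}\label{thm:3}
Let $Z_3=\bP^1$. Then $\oM\ubur_3=Z_3/S_2\simeq\bP^1$, with three
boundary points. The underlying stack is a $\bZ_2^2$-gerbe over
$[\sqrt{Z_3}:(C_3\times S_2)]$.
\end{theorem}

\begin{theorem}\label{thm:4a}
Let $Z_{4a}=\Sigma$. Then $\oM\ubur_{4a}=Z_{4a}/(S_3\times S_2)$, and
the boundary is a union of two irreducible divisors. The underlying
stack is a $\bZ_2^2$-gerbe over $[\sqrt{Z_{4a}}:\Gamma_{4a}]$, where
$\Gamma_{4a}$ contains $C_3\times S_2^2$ with index two.
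\end{theorem}

\begin{theorem}\label{thm:4b}
Let $Z_{4b}$ be $\bP^1\times\bP^1$ blown up at its four torus-fixed
points and at $(1,1)$. Then $\oM\ubur_{4b}=Z_{4b}/S_2^2$, and the
boundary is a union of seven irreducible divisors. There is a
$\bZ_2^2$-gerbe over $[\sqrt{Z_{4b}}:S_2^2]$ with a morphism to the
underlying stack. It is an isomorphism outside the divisor of type
{\rm F}, along which it has a kernel of order two on stabilizers.
\end{theorem}

\begin{theorem}\label{thm:5}
Let $Z_5$ be the smooth projective toric threefold $Z_5\tor$ of
Section~\ref{sec:fan}, blown up at the origin of its torus. Then
$\oM\ubur_5=Z_5/(C_3\times S_2)$, and the boundary is a union of seven
irreducible divisors. The underlying stack is a $\bZ_2^2$-gerbe over
$[\sqrt{Z_5}:(C_3\times S_2)]$.
\end{theorem}

\begin{remark}\label{rem:corrections}
The four varieties $Z_d$, and the spaces $\oM\ubur_d$ for $d=3,4b,5$,
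are those of \cite[Thms.~1.1--1.4]{AH23}. Three kinds of assertions in
those theorems do not hold as printed in the arXiv version, and we
prove corrected forms of them.
\begin{enumerate}
\item For $d=4a$, \cite{AH23} divides $\Sigma$ by $C_3\times S_2$. The
additional relabeling $\sigma$ noticed in \cite[\S6]{AH23} acts on
$\Sigma$ as a transposition (Lemma~\ref{lem:group}). So that quotient
is a double cover of the moduli space.
\item For $d=3,4a,4b$, \cite{AH23} lists respectively two divisors, a
divisor and a point, and five divisors. All of these lie in the
boundary. So do the divisors of type H for $d=3,4b$, where a further
triple point appears. So do the divisors of type G for $d=4a$ and type
F for $d=4b$, where the del Pezzo surface is canonical but its cover is
not (Lemma~\ref{lem:boundary}).
\item The square roots and the exception along F are absent from
\cite{AH23}. They affect the automorphism groups: the surface of type C
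in degree~$3$ has at least $24$ automorphisms, rather than $12$.
\end{enumerate}
\end{remark}

From \cite{AP26,AH23} we take the plan of starting with a toric family
and blowing it up, the letters naming the divisors, and the observation
that the exceptional curve collapses for $d=4a$. Three things shorten
the argument. First, the toric family is read off from the equation of
the branch curves, and one inequality controls the singularities of all
its fibers. Second, we blow up one triple point \emph{before} carrying
out stable reduction near it. The second blowup of the base in
\cite{AP26} and the flip in \cite{AH23} then never arise. Third,
finiteness of the classifying map follows from a formula for the
determinant of the bicanonical bundle, so the degenerate fibers need
not be listed or compared. Pictures of them can be found in
\cite{AH23}.

The ground field is $\bC$. In numerical formulas $d$ stands for $K^2$.

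\section{Definition of Burniat surfaces}
\label{sec:def}

\subsection{The four families}

Let $T=\{xyz=1\}\subset(\bC^*)^3$, and realize $\Sigma$ as the closure
of $T$ in $(\bP^1)^3$. The complement of $T$ is a hexagon. Color a side
blue, red or green according as $x$, $y$ or $z$ is nonconstant on it.
For $q=(a,b,c)\in(\bC^*)^3$, the red, green and blue \emph{interior
curves} are
\[
R_1\colon x=1,\quad R_2\colon x=a,\quad
G_1\colon y=1,\quad G_2\colon y=b,\quad
B_1\colon z=1,\quad B_2\colon z=c.
\]
Write $P_{ijk}=R_i\cap G_j\cap B_k$. Each family has a parameter torus
$T_d$ and a set of \emph{marked points}:
\[
\begin{array}{c|l|l}
d&T_d&\text{marked points}\\ \hline
5&(\bC^*)^3&P_{111}=(1,1,1)\\
4a&abc=1&P_{111},\ P_{222}=(a,b,c)\\
4b&bc=1&P_{111},\ P_{122}=(1,b,c)\\
3&bc=ac=1&P_{111},\ P_{122},\ P_{212}=(a,1,c)
\end{array}
\]
Two interior curves coincide, or a triple other than $R_1,G_1,B_1$ is
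concurrent, exactly when one of the seven characters in
\[
\Phi=\{a,\ b,\ c,\ ab,\ bc,\ ac,\ abc\}
\]
equals $1$. Let $T_d^\circ\subset T_d$ be the set where $\chi\ne1$ for
every $\chi\in\Phi$ that is nontrivial on $T_d$.

For $q\in T_d^\circ$, let $Y_q$ be the blowup of $\Sigma$ at the marked
points, a weak del Pezzo surface. Let $D\sim-3K_{Y_q}$ be the strict
transform of the twelve colored curves. Put
\[
h_1=\frac{(x-1)(x-a)}x,\qquad h_2=\frac{(y-1)(y-b)}y,\qquad
h_3=\frac{(z-1)(z-c)}z .
\]
Modulo $2$, the divisor of $yh_1h_2$ consists of the red and green
curves, and that of $zh_2h_3$ of the green and blue curves. The square
roots of these two functions define a smooth $\bZ_2^2$-cover
$X'_q\to Y_q$. Its canonical model $X_q$ is the Burniat surface. It has
$K^2=d$ and $\chi(\cO)=1$ \cite{Pet77}.

\subsection{The relabeling group}

Let $\Gamma_6$ be the group of order $48$ generated by the following
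changes of labels: the cyclic permutation of $x,y,z$; the Cremona
involution $\Cr$, which inverts them; and the transpositions
$s_r,s_g,s_b$ of the two interior curves of one color. The stabilizer
of the set of marked points acts on the family of surfaces $Y_q$, after
a translation returning $P_{111}$ to $(1,1,1)$. The stabilizers and
their actions on $T_d$ are:
\[
\begin{array}{c|l|l}
5&C_3\times\langle\Cr\rangle&
  \text{cyclic permutations of $a,b,c$, and inversion}\\
4a&C_3\times\langle s_rs_gs_b,\Cr\rangle&\text{the same}\\
4b&\langle s_gs_b,\Cr\rangle&(a,b)\mapsto(a^{\pm1},b^{\pm1})\\
3&C_3\times\langle\Cr\rangle&a\mapsto a^{\pm1}
\end{array}
\]
For $d\ne4a$ we call this stabilizer $\Gamma_d$.

\begin{lemma}\label{lem:group}
For $d=4a$ the stabilizer has index two in a group $\Gamma_{4a}$ of
automorphisms of the family. The new elements are odd on the colors,
and $\Gamma_{4a}$ acts on $T_{4a}$ through the group $S_3\times S_2$
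generated by permutations of $a,b,c$ and inversion.

In all cases, each isomorphism $X_q\to X_{q'}$ lifts a unique
$\gamma\in\Gamma_d$ with $\gamma q=q'$, and each such $\gamma$ has
exactly four lifts.
\end{lemma}

\begin{proof}
Since $h^0(2K_{X_q})=d+1=h^0(-K_{Y_q})$, the bicanonical map of $X_q$
is the quotient map to the anticanonical model of $Y_q$,
cf.~\cite{BC10}. So an isomorphism $X_q\to X_{q'}$ induces an
isomorphism $Y_q\to Y_{q'}$ preserving $D$ and its partition into
colors. Conversely, such an isomorphism has four lifts, because the
Picard group has no torsion \cite{Par91}.

Suppose that it descends to $\Sigma$. An automorphism of $\Sigma$ is
composed of a translation, a permutation of $x,y,z$, and possibly
$\Cr$. The red, green and blue interior curves meet the blue, red and
green sides respectively, so the permutation must be cyclic. We get an
element of the stabilizer.

To see when it descends, we find the $(-1)$-curves not in $D$. Let
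$\varepsilon_p$ be the exceptional curves, let $\eta,\eta'$ run over
the three conic classes of $\Sigma$, and let $l$ run over the line
classes of its two plane models. The $(-1)$-classes on $Y_q$ are the
sides and
\[
\varepsilon_p,\qquad \eta-\varepsilon_p,\qquad
l-\varepsilon_p-\varepsilon_{p'},\qquad
\eta+\eta'-\varepsilon_p-\varepsilon_{p'}-\varepsilon_{p''}.
\]
An irreducible curve of the second kind is an interior curve. For
$d=4b,3$, every class of the last two kinds is negative on an interior
curve of class $\eta-\varepsilon_p-\varepsilon_{p'}$. So for $d\ne4a$
only the $\varepsilon_p$ remain, and every isomorphism descends.

For $d=4a$, $Y_q$ is a quartic del Pezzo surface, and there are also
the two curves $l-\varepsilon_p-\varepsilon_{p'}$. They are disjoint,
meet both exceptional curves, and miss the interior curves. Each side
meets exactly one of them. Contracting them gives a second
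configuration of type $4a$, in which sides and interior curves have
exchanged roles and the cyclic order of the colors is reversed. This is
the relabeling $\sigma$. An isomorphism descends either as it is or
after composition with $\sigma$.

In the second configuration the two former blue sides are fibers of a
pencil with section $R_1$. Their parameter is the cross-ratio of the
points $y=0,\infty$, where they meet $R_1$, and the points $y=b,1/c$,
where $G_2$ and $B_2$ do. It equals $(bc)^{\pm1}=a^{\mp1}$, and
similarly for the other two pencils. The three signs agree, since the
new parameters have product $1$. As the cyclic order is reversed,
$\sigma$ acts by $(a,b,c)\mapsto(b,a,c)$ modulo the stabilizer.
\end{proof}

\section{Degree $6$}
\label{sec:deg6}

In this section we extend $\Sigma$ with its twelve curves over a toric
compactification of $T_d$.

\subsection{Stable families}

Let $f\colon\cY\to S$ be an equidimensional morphism from a normal
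variety to a smooth one, and let $B\ge0$ be a $\bQ$-divisor with
$K_\cY+B$ $\bQ$-Cartier. The family is \emph{locally stable} if it is
flat with slc fibers $(Y_s,B_s)$. It is \emph{stable} if it is also
projective and $K_\cY+B$ is relatively ample. Both properties are
preserved by base change. We use the following general facts.
\begin{itemize}
\item[(S1)] Let $\Lambda$ be the sum of the coordinate hyperplanes of a
local coordinate system at $s$. The family is locally stable at a point
over $s$ if and only if $(\cY,B+f^*\Lambda)$ is log canonical there
\cite[4.54, 4.55]{Kol23}.
\item[(S2)] The relative canonical model of a projective locally stable
family, with normal generic fiber of general type, is stable
\cite[4.57]{Kol23}.
\item[(S3)] Stable surfaces of given volume form a separated
Deligne--Mumford stack with projective coarse space $\oM\uslc$. In
particular, Isom schemes are finite and unramified. The sheaf
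$\omega^{[2]}$ of a stable family is flat and commutes with base change
\cite[Chs.~6, 8]{Kol23}. It has no higher cohomology on the fibers
\cite[Cor.~1.9]{Fuj14}, so $f_*\omega^{[2]}$ is a vector bundle on the
stack.
\item[(S4)] A morphism from a smooth surface to $\oM\uslc$ that lifts
to the stack outside one point lifts everywhere \cite[Cor.~2.4.3]{AV02}.
\end{itemize}

\subsection{The toric setup}
\label{sec:fan}

Let $Z_5\tor$ be the toric variety whose fan is cut out in $\bR^3$ by
the seven planes $\chi^\perp$, $\chi\in\Phi$, known as the resonance
arrangement. The positive and negative octants are not subdivided. The
other six octants form one $\Gamma_5$-orbit. With
\[
v_0=e_1-e_2-e_3,\qquad v_1=e_1-e_2,\qquad v_2=e_1-e_3,
\]
the octant $\langle e_1,-e_2,-e_3\rangle$ is cut into the five
unimodular cones
\[
\langle -e_2,-e_3,v_0\rangle,\quad \langle -e_2,v_0,v_1\rangle,\quad
\langle -e_3,v_0,v_2\rangle,\quad \langle v_0,v_1,v_2\rangle,\quad
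\langle e_1,v_1,v_2\rangle .
\]
So there are $32$ maximal cones, and the rays form three orbits of six:
type B (that of $e_1$), type C (that of $v_0$) and type D (that of
$v_1,v_2$). This is the fan of \cite[\S8]{AH23}, with the first of the
four coordinates used there omitted.

Each $T_d$ corresponds to an intersection of some of the planes, hence
to a subfan. So its closure $Z_d\tor$ is smooth. Each $\chi\in\Phi$ is
a morphism $Z_d\tor\to\bP^1$, and the fractional ideal $(1,\chi)$ has
class $A_\chi=\chi^*\cO(1)$. The map to $(\bP^1)^7$ is finite, so
$A=\sum_{\chi\in\Phi}A_\chi$ is ample.

Let $\wZ_d$ be the blowup of $Z_d\tor$ at the origin $a=b=c=1$, with
exceptional divisor $E$. For $d=3$ this changes nothing, and $E$ is the
origin. Put $Z_d=\wZ_d$ for $d\ne4a$, and $Z_{4a}=Z_{4a}\tor$.

\subsection{The underlying surfaces}
\label{sec:family6}

Let $\Pi$ be the hexagon in the character lattice of $T$ with center
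$1$ and vertices $x^{\pm1},y^{\pm1},z^{\pm1}$. Write $h_1=x-1-a+a/x$,
and likewise $h_2,h_3$, and expand $h=h_1h_2h_3$ into $64$ monomials.
For a lattice point $m\in\Pi$, let $J_m$ be the fractional ideal on
$Z_d\tor$ generated by the coefficients of those monomials whose
character on $T$ is $m$. Up to cyclic permutations,
\begin{gather*}
J:=J_1=(1,a)(1,b)(1,c),\\
J_x=(1,b,c,bc,abc),\qquad J_{1/x}=(1,a,ab,ac,abc).
\end{gather*}

Work on an affine toric chart. Let $\mu$ be the monomial generating $J$
in its octant, and let $u_m$ be a monomial generating
$\mu^{-1}J_m\cdot m$, with $u_1=1$. In the two undivided octants,
$u_m=m$. By symmetry it remains to consider the octant where
$a,1/b,1/c$ are regular. There $\mu=bc$, $J_x=J_{1/y}=J_{1/z}=J$, and
\begin{equation}\label{eq:ideals}
\mu^{-1}J_y=(a,\tfrac1b),\qquad \mu^{-1}J_z=(a,\tfrac1c),\qquad
\mu^{-1}J_{1/x}=(a,\tfrac1{bc}).
\end{equation}
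These ideals are invertible because $ab,ac,abc\in\Phi$. Let $t_j$ be
the monomial equation of the divisor of $v_j$, or $1$ if the chart
misses that divisor. Going around the hexagon, the $u_m$ are, up to
units,
\begin{equation}\label{eq:u}
x,\qquad 1/z,\qquad t_0t_1\,y,\qquad t_0t_1t_2/x,\qquad t_0t_2\,z,
\qquad 1/y .
\end{equation}
Dividing the product of the two neighbors of a term by that term gives
\begin{equation}\label{eq:bends}
1,\qquad t_0t_1,\qquad t_2,\qquad t_0,\qquad t_1,\qquad t_0t_2 .
\end{equation}

Extend $m\mapsto u_m$ multiplicatively on the cone over each side of
$\Pi$. Since the functions \eqref{eq:bends} are regular, the exponent
of each $t_j$ in $u_m$ is a convex function of $m$. So we have a
degeneration of Mumford's type \cite{Mum72},
\[
f\colon\cY_6=\Proj\bigoplus_{k\ge0}\ \bigoplus_{m\in k\Pi}\cO\cdot u_m
\longrightarrow Z_d\tor .
\]
It is a normal toric variety. The algebra is locally free and generated
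in degree~$1$, so $f$ is flat and $\cO(1)$ is relatively very ample.
The fibers are reduced, since every power of a basis element is a basis
element. Away from the divisors of types C and D the family is constant
with fiber $\Sigma$. Over them one of the functions \eqref{eq:bends}
vanishes, so the fibers are reducible.

Let $\Delta$ be the divisor of the section $u_1$ of $\cO(1)$.
Multiplication by this section is injective on the basis, so $\Delta$
contains no component of a fiber. Hence $\Delta$ is the horizontal
toric boundary. If $\partial Z$ is the toric boundary of $Z_d\tor$,
then
\begin{equation}\label{eq:K}
K_{\cY_6}+\Delta+f^*\partial Z=0 .
\end{equation}

\subsection{The branch divisor}
\label{sec:branch}

Put $(w_1,w_1')=(x,a/x)$ in the octants where $a$ is regular, and
$(w_1,w_1')=(x/a,1/x)$ in the others. Define $w_2,w_2',w_3,w_3'$ in the
same way, and put
\[
\bar h_i=(1-w_i)(1-w_i'),\qquad
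\bar h=\bar h_1\bar h_2\bar h_3=-h/\mu .
\]
The definition of $J_m$ says that
\begin{itemize}
\item[$(*)$] the monomials of $\bar h$ with character $m\in\Pi$ are
regular multiples of $u_m$, and one of them is $u_m$ up to a unit.
\end{itemize}
In particular $\prod(1-w_i)$ and $\prod(1-w_i')$ are sections of
$\cO(1)$, and $\bar h$ is a section of $\cO(2)$. Let $\cD_{\rm int}$ be
its divisor, and put $\cD=\Delta+\cD_{\rm int}$ and
$L=2K_{\cY_6/Z_d\tor}+\cD$. By \eqref{eq:K}, the form
$(d\log x\wedge d\log y)^2/\bar h$ identifies $L$ with $\cO(1)$ over
the chart. Since $h=-\mu\bar h$ does not depend on the chart,
\begin{equation}\label{eq:V6}
L\simeq\cO(\Delta)\otimes f^*J,\qquad
f_*L\simeq\bigoplus_{m\in\Pi}J_m .
\end{equation}

By $(*)$, the functions $w_i,w_i'$ generate the coordinate ring of
$\cY_6\setminus\Delta$ over the chart. Let $p=(p_1,p_2,p_3)$ be a
marked point. One of $w_1,w_1'$ equals $(x/p_1)^{\pm1}$, and $w_1w_1'$
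is regular on the base. The same holds for $y$ and $z$. Inverting these
three functions gives an open subset
\[
O_p\simeq T\times Z_d\tor\quad\text{of }\cY_6,
\]
in which $p$ is the unit section. Thus the marked points extend to
sections through the smooth locus of $f$.

\begin{lemma}\label{lem:lc}
The family $(\cY_6,\frac12\cD)\to Z_d\tor$ is locally stable away from
the section $P_{111}$.
\end{lemma}

\begin{proof}
Let $g\colon W\to\cY_6$ be a toric resolution on which the six
characters $w_i,w_i'$ are morphisms to $\bP^1$. Let $D_W$ be the sum of
their fibers over $1$. Then $g^*\cD_{\rm int}=D_W+N$ with $N$ toric.

Let $\nu$ be the valuation of a toric divisor of $W$, and put
$n=\min_{m\in\Pi}\nu(u_m)$. Since $\nu(1-w)=\min(0,\nu(w))$ for every
nontrivial character $w$, the number $\nu(\bar h)$ is the minimum of
$\nu$ over the $64$ monomials. So $\nu(\bar h)\le n$ by $(*)$. The
coefficient of our divisor is $\nu(\bar h)-2n$ in $N$, and $-n$ in
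$g^*\Delta$. Therefore $N\le g^*\Delta$, and \eqref{eq:K} gives
\[
g^*\big(K_{\cY_6}+f^*\partial Z+\tfrac12\cD\big)
=\tfrac12g^*(\cD_{\rm int}-\Delta)\ \le\ \tfrac12D_W
=K_W+\partial W+\tfrac12D_W .
\]

Fix $q\in Z_d\tor$. Complete $\partial Z$ to a system of coordinate
hyperplanes at $q$ by the divisors $\Lambda_j=\{\chi_j=\chi_j(q)\}$,
where the $\chi_j$ form a basis of the characters of the orbit of $q$.
By (S1) and the inequality, it suffices to show that
$(W,\partial W+\frac12D_W+\sum\Lambda_j)$ is log canonical at every
point over $q$ that does not map to $P_{111}$.

Near such a point, $W$ is the product of an affine space and a torus
orbit, and $\partial W$ comes from the first factor. The other divisors
through the point are hyperplanes in logarithmic coordinates on the
second factor. A weighted central arrangement is log canonical if the
total weight of every subset is at most its rank. A subset consisting
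of $r$ of the $\Lambda_j$ and $k$ of the six summands of $D_W$ has
weight $r+k/2$. The $\chi_j$ are trivial on $T$, while characters of
different colors are independent on $T$. So the rank is at least $r+1$
if $k\ge1$, and at least $r+2$ if $k\ge3$. This settles $k\le4$. If
$k\ge5$, then two of $x,y,z$ equal $1$ at the point, hence all three
do, and the point maps to $P_{111}$.
\end{proof}

\section{Evolution of the family}
\label{sec:evolution}

\subsection{Three blowups}
\label{sec:blowups}

We modify $\cY_6$ as follows.
\begin{itemize}
\item[(I)] Blow up the section $P_{111}$, with exceptional divisor
$\ell$.
\item[(II)] Pull back to $\wZ_d$ and blow up the part of $\ell$ lying
over $E$, with exceptional divisor $\cE$.
\item[(III)] Blow up the remaining marked sections.
\end{itemize}
Each time we replace $\cD$ by its pullback minus three times the
exceptional divisor. The centers have codimension two, so $L$ is
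replaced by its pullback minus the exceptional divisor. Call the result
$f\colon(\cY,\frac12\cD)\to\wZ_d$. Its fibers over $T_d^\circ$ are the
pairs $(Y_q,\frac12D)$.

\begin{proposition}\label{prop:family}
This family is locally stable, and $L$ is nef and big on every
component of every fiber.
\end{proposition}

\begin{proof}
(I) In a fiber, the curves $R_1,G_1,B_1$ cross $\ell$ at three distinct
points. The curve $R_2$ misses $\ell$ unless $a=1$, when it equals
$R_1+\ell$, and similarly for $G_2,B_2$. So near $\ell$ the divisor has
normal crossings and multiplicities at most $2$, except over the
origin, where $\ell$ has multiplicity $3$. Near the origin the family
of surfaces is constant. Its fiber is the quintic del Pezzo surface
$Y_5$, embedded by $L=-K$ with $\ell$ as a line.

(II) Let $t$ be a local equation of $E$, and write
$(a-1,b-1,c-1)=t\alpha$, with $\alpha\ne0$ along $E$. A fiber over $E$
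is $Y_5\cup\bF_1$. Here $\bF_1$ is the plane with affine coordinates
\[
\xi=(x-1,\ y-1,\ z-1)/t,\qquad \xi_1+\xi_2+\xi_3=0,
\]
blown up at $\xi=0$, and its line at infinity is glued to
$\ell\subset Y_5$. On $Y_5$ the divisor is the hexagon plus
$2(R_1+G_1+B_1)$, which has normal crossings with $\ell$. On $\bF_1$ it
is the pullback of the six lines $\xi_i=0$, $\xi_i=\alpha_i$, minus
three times the exceptional curve. Since $\alpha\ne0$, near that curve
we again have normal crossings and multiplicities at most $2$. At most
two of the lines pass through a point at infinity, and at most four
through any finite point $\xi\ne0$. So the fiber is slc. With
Lemma~\ref{lem:lc}, the family is now locally stable everywhere.

(III) Let $p\ne P_{111}$ be a marked section. Where it meets
$P_{111}$, the intersection is defined by $(p_1-1,p_2-1,p_3-1)$. On
$\wZ_d$ this ideal is $(t)$ for $d=4a,3$, and $(b-1)$ for $d=4b$. It is
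invertible and contained in $(t)$. So $p$ lifts through (I) and (II) to
a section in the smooth locus of the fibers, with $p^*\cE=E$. For $d=3$
the two sections can meet only over $E$. There, with $t=a-1$, they pass
through $\xi=(0,1,-1)$ and $\xi=(1,0,-1)$, so they are disjoint. Under
(III) the divisor $\cD$ stays effective, and $K+\frac12\cD$ becomes its
pullback minus half the exceptional divisor. So the condition in (S1)
persists.

For the positivity, recall that if $L$ is very ample of degree $n$ on a
surface, then blowing up a smooth point makes it nef of degree $n-1$.
Over $E$, the class $L=-K-\ell$ on $Y_5$ is nef of degree $2$. On
$\bF_1$ it is the very ample class of conics through $\xi=0$, of
degree~$3$. For $d=4$ we blow up one more point, and for $d=3$ we get
the conics through three non-collinear points.

Away from $E$, consider a component of a fiber of $\cY_6$ containing a
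marked point $p$. The sections
$1,(x/p_1)^{\pm1},(y/p_2)^{\pm1},(z/p_3)^{\pm1}$ of $\cO(1)$ are
independent on it, so its degree is at least $2$. This settles the
components with at most one marked point. If a component contains two,
their ratio lies in $T$. Then two of $a,b,c$ are invertible, so we are
off the divisors of types C and D, and the fiber is $\Sigma$. For $d=4$
we are blowing up one point of $Y_5$. For $d=3$ we have
$L\sim R_2+G_2+B_1$, and $L$ has degree $1$ on each of these three
irreducible curves.
\end{proof}

\subsection{$\bZ_2^2$-covers}
\label{sec:covers}

Let $S$ be the smooth variety obtained from the preimage in $\wZ_d$ of
a toric chart by adjoining the $\sqrt{t_j}$. Let $\cX'$ be the
normalization of $\cY\times_{\wZ_d}S$ in the field extension generated
by
\[
\rho_1=\sqrt{y\bar h_1\bar h_2},\qquad
\rho_2=\sqrt{z\bar h_2\bar h_3}.
\]
The radicands have even order along every vertical divisor. Over the
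divisors of types C and D this holds because the base change doubles
orders. Along $\cE$ the orders are $4$. Any other vertical divisor
meets $O_{P_{111}}$, and the orders are $0$.

So the cover is branched exactly in $\cD$, and $K_{\cX'/S}$ is the
pullback of $\frac12L$. By \cite[5.20]{KM98} and (S1), $\cX'\to S$ is
locally stable. By (S1) any log canonical center would dominate $S$, so
$\cX'$ is klt. The Base Point Free theorem \cite[3.24]{KM98} gives a
crepant morphism $\cX'\to\cX$ to the relative canonical model, which is
a stable family by (S2). By Proposition~\ref{prop:family}, the morphism
of fibers $X'_q\to X_q$ is birational on every component. The
classifying maps of these families extend $q\mapsto[X_q]$ on
$T_d^\circ$, so they descend and glue to a morphism
\[
\varphi\colon\wZ_d\to\oM\uslc .
\]

\begin{lemma}\label{lem:boundary}
The surface $X_q$ has canonical singularities if and only if
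$q\in T_d^\circ$.
\end{lemma}

\begin{proof}
Having canonical singularities is an open condition, and
$\wZ_d\setminus T_d^\circ$ is a divisor. So it suffices to consider a
general point $q$ of one of its components. Over $E$ and the divisors
of types C and D, the surface $X_q$ is reducible. Over a divisor of
type B, say $a=0$, the curve $R_2$ breaks into two sides of the
hexagon. If one of $a,b,c$ equals $1$, two interior curves coincide. In
both cases the branch divisor has a double component, so $X'_q$ has a
double curve, of discrepancy $-1$. Over the remaining components, three
curves of different colors pass through an unmarked point. The blowup
of that point has discrepancy $-\frac12$, and the cover is unramified
along its exceptional curve. Since $X'_q\to X_q$ is crepant, $X_q$ is
not canonical in any of these cases.
\end{proof}

\subsection{The bicanonical bundle}

The invariant part of $f_*\omega^{[2]}_{\cX/S}$ is the pullback of
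$f_*L$. Both bundles have rank $d+1$, so they coincide. By (S3), a
multiple of $\lambda_d=\det f_*L$ is pulled back from $\oM\uslc$. Hence
\emph{$\varphi$ contracts no curve on which $\lambda_d$ is positive}.
We write classes additively, so that $J=A_a+A_b+A_c$.

\begin{lemma}\label{lem:lambda}
The class $J-E$ is nef, and it is ample on $E$. One has
\[
\lambda_5=A+2(J-E),\qquad \lambda_{4a}=A+J,\qquad
\lambda_{4b}=A+A_b+(J-E).
\]
\end{lemma}

\begin{proof}
The origin is the scheme-theoretic preimage of $(1,1,1)$ under
$(a,b,c)\colon Z_d\tor\to(\bP^1)^3$. So $J-E$ is globally generated,
and it restricts to $\cO(1)$ on $E$. Next,
\[
\prod_{m\ne1}J_m=J^2\prod_{\chi\in\Phi}(1,\chi)
\]
as fractional ideals. Indeed, both sides equal $J^6$ in the undivided
octants, and both equal $(bc)^4(1,ab)(1,ac)(1,abc)$ in the octant of
\eqref{eq:ideals}. By \eqref{eq:V6}, on $\cY_6$ we therefore have
$\det f_*L=A+3J$. Also $p^*L=J$ for every marked section $p$, since $p$
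misses $\Delta$.

Blowup (I) replaces $f_*L$ by the kernel of a surjection onto
$P_{111}^*L=J$. Since $\ell$ is a line on $Y_5$, blowup (II) replaces
it by the kernel of a surjection onto a rank two bundle on $E$. This
leaves the determinant $A+2J-2E$. Both centers are cut out by sections
of $L$, so $L$ is still relatively globally generated. For $d=4$,
blowup (III) therefore subtracts $p^*L=J-p^*\ell-E$. By the proof of
Proposition~\ref{prop:family}, $p^*\ell=E$ for $d=4a$ and
$p^*\ell=A_b$ for $d=4b$.
\end{proof}

\subsection{The moduli space and the stack}

The group $\Gamma_d$ acts on $T_d$ by group automorphisms preserving
the fan and the types of its rays. So it acts on $Z_d$ and on
$\sqrt{Z_d}$. Let F $\subset Z_{4b}$ be the strict transform of
$\{b=1\}$.

\begin{proposition}\label{prop:moduli}
Suppose that $\varphi$ induces a finite morphism $Z_d\to\oM\uslc$.
\begin{enumerate}
\item One has $\oM\ubur_d=Z_d/\Gamma_d$, and the boundary is the image
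of $Z_d\setminus T_d^\circ$.
\item There is a $\bZ_2^2$-gerbe $\cG$ over $[\sqrt{Z_d}:\Gamma_d]$
with a morphism to the underlying stack. It is an isomorphism, except
along {\rm F} for $d=4b$, where it has a kernel of order two on
stabilizers.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The variety $Z_d/\Gamma_d$ is normal. Its map onto the closure of
$M\ubur_d$ is finite, and birational by Lemma~\ref{lem:group}. So it is
the normalization. The boundary is given by Lemma~\ref{lem:boundary}.

(2) We have stable families on the charts of $\sqrt{Z_d}$; at the
origin of $Z_{4a}$ this follows from (S4). Let $S$ be \'etale over
$[\sqrt{Z_d}:\Gamma_d]$. Its open part $S^\circ$ over
$[T_d^\circ:\Gamma_d]$ carries the family of surfaces $Y_q$. Let
$\cG(S)$ be the groupoid of Burniat covers of this family whose
canonical models extend to stable families over $S$. It is locally
nonempty. The isomorphisms between two objects form, locally, a
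$\bZ_2^2$-torsor over $S^\circ$. By (S3) its closure in the Isom scheme
is finite and unramified over the smooth variety $S$. All components
of the closure dominate $S$, so it is \'etale. Thus extensions are
unique, and $\cG$ is a $\bZ_2^2$-gerbe.

The morphism from $\cG$ to the underlying stack is proper and
quasi-finite, and it is birational by Lemma~\ref{lem:group}. By
Zariski's Main Theorem it is an isomorphism wherever it is injective on
stabilizers. So let $k$ be an element of the stabilizer at $q$ that
acts trivially on $X_q$, and let $\gamma$ be its image in $\Gamma_d$.

Since $k$ commutes with the covering group, $\gamma$ fixes the colors.
So it acts by $(x,y,z)\mapsto(x/p_1,y/p_2,z/p_3)^{\pm1}$ for a marked
point $p$. For $d=4a$ it fixes $E$ pointwise, so we may compute on
$\wZ_d$. Triviality on the component meeting $O_{P_{111}}$ forces the
sign to be $+$ and $p(q)=(1,1,1)$. If $q\in E$, triviality on $\bF_1$
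also forces $\xi(p)=0$. Hence either $\gamma=1$, or $d=4b$,
$\gamma=s_gs_b$ and $q\in{\rm F}$. In the second case $\gamma$ does act
trivially on the fiber of $\cY$. It multiplies $\rho_1^2,\rho_2^2$ by
powers of $b$, so one of its lifts acts trivially on $X_q$.

It remains to show that $\gamma=1$ implies $k=1$. Such a $k$ only
changes the signs of $\rho_1,\rho_2$ and the $\sqrt{t_j}$. It is
trivial on the fiber over $O_{P_{111}}$, so it fixes $\rho_1$ and
$\rho_2$. Each $u_m$ is a unit at the generic point of some component
of the fiber of $\cY_6$. The $\bar h_i$ are units there too, because
$w_i,w_i'$ are regular there and have nontrivial characters on $T$. By
\eqref{eq:u}, each of
\[
\rho_1\sqrt{t_0t_1},\qquad \rho_2\sqrt{t_0t_2},\qquad
\rho_1\rho_2\sqrt{t_0t_1t_2}
\]
is thus a unit at a generic point of $X_q$, and so is fixed by $k$.
Hence $k$ fixes every $\sqrt{t_j}$, and $k=1$.
\end{proof}

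\section{Degree $3$}
\label{sec:deg3}

In each case three steps remain: to identify $Z_d$, to check the
hypothesis of Proposition~\ref{prop:moduli}, and to count the orbits of
boundary divisors.

\smallskip\emph{Step 1.} On $T_3$ we have $a=b=1/c$. So $Z_3=\bP^1$
with coordinate $a$, and the points $0,\infty$ have type C.

\smallskip\emph{Step 2.} The morphism $\varphi$ is nonconstant by
Lemma~\ref{lem:group}, hence finite.

\smallskip\emph{Step 3.} The nontrivial characters in $\Phi$ restrict
to $a^{\pm1}$ and $a^2$, and $\Gamma_3$ acts by $a\mapsto a^{\pm1}$.
The boundary orbits are $\{0,\infty\}$, $\{1\}$ and $\{-1\}$, of types
C, E and H. At $a=-1$ a fourth triple point appears, as in the Burniat
configuration with $K^2=2$. At $a=0$ the stabilizer in $\cG$ has order
$4\cdot2\cdot3=24$, as claimed in Remark~\ref{rem:corrections}.
Theorem~\ref{thm:3} follows.

\section{Degree $4$ non-nodal}
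\label{sec:deg4a}

\emph{Step 1.} The fan of $T_{4a}$ is cut out by
$a^\perp,b^\perp,c^\perp$. Its rays are the six vectors $e_i-e_j$, of
type D. So $Z_{4a}=\Sigma$.

\smallskip\emph{Step 2.} We show that $\varphi$ contracts $E$. Over a
general $q\in E$, the fiber of $\cY$ is the union of $Y_5$ and a plane
blown up at two points. The line through these points is $L$-trivial.
Contracting it turns the second component into $\bP^1\times\bP^1$, the
double curve into the diagonal, and the branch curves into the six
rulings through three points of the diagonal. Neither component, with
its double curve and colored divisor, now depends on $q$.

Therefore the normalization of $X_q$ with its conductor does not depend
on $q$. The surface $X_q$ is recovered from these by an involution of
the normalized conductor preserving the different
\cite[Thm.~5.13]{Kol13}. That curve with its different has ample log
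canonical class, so there are finitely many such involutions. Hence
$\varphi(E)$ is a point, and $\varphi$ descends to $\Sigma$. It is
finite there, because $\lambda_{4a}=A+J$ is ample on $\Sigma$.

\smallskip\emph{Step 3.} The group $\Gamma_{4a}$ acts through
$S_3\times S_2$. There are two boundary orbits: the six toric divisors,
of type D, and the three curves $a=1$, $b=1$, $c=1$, of type G. The
latter meet at the image of $E$. Theorem~\ref{thm:4a} follows.

\section{Degree $4$ nodal}
\label{sec:deg4b}

\emph{Step 1.} The torus $T_{4b}$ has coordinates $a,b$. Up to
inversion, the nontrivial characters in $\Phi$ restrict to
$a,b,ab,a/b$. So $Z_{4b}\tor$ is $\bP^1\times\bP^1$ blown up at the
four fixed points. The divisors $a=0,\infty$ have type B, the divisors
$b=0,\infty$ have type D, and the four exceptional curves have type C.

\smallskip\emph{Step 2.} All three summands of
$\lambda_{4b}=A+A_b+(J-E)$ are nef. The first is positive on every
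curve other than $E$, and the last is positive on $E$. So $\varphi$ is
finite.

\smallskip\emph{Step 3.} The group $\Gamma_{4b}=S_2^2$ inverts $a$ and
$b$ independently. There is one boundary orbit of each of the types B,
C, D and E. The others are $\{b=1\}$, of type F; $\{a=1\}$, of type G;
and $\{a=b^{\pm1}\}$, of type H. This makes seven, and
Theorem~\ref{thm:4b} follows.

\section{Degree $5$}
\label{sec:deg5}

\emph{Step 1.} The variety $Z_5$ was described in
Section~\ref{sec:fan}.

\smallskip\emph{Step 2.} Both summands of $\lambda_5=A+2(J-E)$ are nef.
The first is positive on the curves not contained in $E$, and the
second on the curves contained in $E$. So $\varphi$ is finite.

\smallskip\emph{Step 3.} Under $\Gamma_5=C_3\times S_2$ there is one
boundary orbit of each of the types B, C, D and E. The others are the
orbit of $\{a=1\}$, of type G, and the orbits of $\{ab=1\}$ and
$\{abc=1\}$, of type H. This makes seven, and Theorem~\ref{thm:5}
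follows.

\end{document}
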